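# Antiflag transitive collineation groups and transitive affine groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cameron–Kantor classification of the antiflag transitive collineation groups of finite projective spaces, including the 2-transitive ones. The proof does not use the classification of the finite simple groups.

## 1. Introduction

Cameron and Kantor [3] determined the collineation groups of $PG(n-1,q)$ that are transitive on *antiflags*, the non-incident point-hyperplane pairs. Kantor's revision [10] adds some examples over $GF(16)$ that had been missed. The classification consists of three statements, in which $G\le\Gamma L(n,q)$ and $n\ge3$.

**Theorem I.** *If $G$ is 2-transitive on points, then $G\ge SL(n,q)$, or $G\cong A_7$ and $(n,q)=(4,2)$.*

**Theorem II.** *Let $G$ be antiflag transitive, and primitive but not 2-transitive on points. Then $G$ preserves a symplectic polarity, and one of the following holds:*

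1. *$G\trianglerighteq Sp(n,q)$;*
2. *$G\cong A_6$ and $(n,q)=(4,2)$;*
3. *$n=6$, $q$ is even, $G\trianglerighteq G_2(q)$, and $G$ preserves the naturally embedded hexagon of $G_2(q)$.*

**Theorem III.** *Let $G$ be antiflag transitive and imprimitive on points. Then $q$ is 2 or 4, and $G$ lies in a naturally embedded $\Gamma L(n/2,q^2)$. Its action on $PG(n/2-1,q^2)$ is primitive and antiflag transitive, and it has a normal subgroup $SL(n/2,q^2)$, $Sp(n/2,q^2)$ or (with $n=12$) $G_2(q^2)$.*

Theorem I answers a question of Hall and Wagner. Partial results were obtained by Wagner [17], Perin [14] and Kantor [9], among others. According to [10], Orchel's thesis contains an independent proof of Theorem I; we have not seen it. All three theorems also follow from the work of Hering [7] and Liebeck [12], which rests on the classification of the finite simple groups.

As in [3, 10], we prove the three theorems by a single induction. There, transvections are found through primitive prime divisors and the Frattini argument, in a case analysis carried out once for 2-transitive groups and again for groups of rank 3. We replace both analyses by one lemma, (4.1): *a transitive affine group whose linear part is antiflag transitive contains all translations, unless it is $GL(3,2)$ acting on eight points.* We also identify the hexagon from a single $SL(2,q)$-invariant plane, and treat the imprimitive case without Baer involutions. As a result we do not need Zsigmondy's theorem, the Ostrom–Wagner theorem [13], Wagner's results for $n\le5$, the flag-transitive theorems [8, 17], or the classification of polar spaces.

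Several ideas are taken from [3, 10]; each is proved again here. They are:

- the criterion (2.5);
- the chain (3.1), which goes back to Perin;
- the first count in (3.2), and the appeal to Feit–Higman;
- Orchel's lemma (6.1);
- the index and the Steiner system in (6.2);
- the decomposition $V=E\oplus F$ in the Appendix.

The first step of (5.1) is due to Wagner [17]. Transitive affine groups with soluble stabilizers, among them the exception in (4.1), are studied by Byott [2] using the classification of simple groups.

Sections 2 and 3 contain preliminaries and the orbit structure, and Section 4 contains the affine lemma. Primitive groups are handled in Section 5 and the Appendix, and imprimitive groups in Section 6. Theorems IV and V of [10], which concern polar spaces, are not reproved here.

## 2. Preliminaries

Let $V$ have dimension $n$ over $GF(q)$, where $q=p^e$, and put $[k]=(q^k-1)/(q-1)$. Dimensions are vector space dimensions. A subspace is identified with its set of points, and transitivity, primitivity and rank refer to points unless otherwise stated. We write $G_W$ for the stabilizer of $W$, and $G_W^W$ for the semilinear group it induces on $W$. "Totally isotropic" is abbreviated t.i.

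The following elementary facts will be used without comment.

- A collineation group has equally many orbits on points and on hyperplanes.
- If $P\in\mathrm{Syl}_p(X)$, the length of a $P$-orbit is divisible by the $p$-part of the length of the $X$-orbit containing it.
- A $p$-subgroup of $\Gamma L(V)$ fixes a complete flag. If $G$ is antiflag transitive and $P\in\mathrm{Syl}_p(G)$ fixes the hyperplane $H$, then $P$ is transitive on $V-H$.
- If $g\in\Gamma L(V)$ induces a scalar multiple of a unipotent map $u$ on a nonzero section of $V$, then $g$ is linear and its $p$-part induces $u$.
- A linear $p$-element preserving a symplectic polarity is an isometry.

We quote four classical results. The first comes from Dickson's list of the subgroups of $PSL(2,q)$.

**Theorem 2.1** ([5, Chap. 12]). *A 2-transitive subgroup of $\Gamma L(2,q)$ contains $SL(2,q)$, unless $q=4$ and it induces a group of order 20 on points.*

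**Theorem 2.2** (Feit–Higman [6]). *Let $q\ge2$. Suppose that a bipartite graph of valency $q+1$ has $2[n]$ vertices and no cycle of length less than $2n$, so that it is the incidence graph of a generalized $n$-gon with parameters $q,q$. Then $n\le4$ or $n=6$.*

A *spread* is a partition of the points of $V$ into subspaces of one dimension $\delta<n$. Its *kernel*, the ring of additive maps of $V$ leaving every member invariant, is a field containing $GF(q)$. The spread is *desarguesian* if this field has order $q^\delta$. In that case its stabilizer in $\Gamma L(V)$ is $\Gamma L(n/\delta,q^\delta)$.

**Theorem 2.3.** *A spread $\mathcal S$ is desarguesian in each of the following cases.*

(a) ([1]; see [11, §2]) *$n\ge3\delta$, and the sum of any two members is a union of members.*

(b) ([4, pp. 122, 130–134]) *$n=2\delta$, and for each $\Delta\in\mathcal S$ the set $\mathcal S-\{\Delta\}$ is an orbit of a group of linear maps acting trivially on $\Delta$ and on $V/\Delta$.*

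In a 6-dimensional symplectic space, consider an injective map $x\mapsto W(x)$ from points to t.i. planes such that $x\in W(x)$ and the relation $y\in W(x)$ is symmetric. Distinct points in this relation are *adjacent*. Call the map *hexagonal* if any two distinct, perpendicular, nonadjacent points have exactly one common neighbour.

**Theorem 2.4** ([15]; see [16, §2.4]). *For even $q$, the group $G_2(q)$ is an antiflag transitive subgroup of $Sp(6,q)$ of order $q^6(q^6-1)(q^2-1)$, and is simple if $q>2$. It preserves a hexagonal map, in which $W(x)$ is the union of the lines on $x$ of its natural hexagon.*

**Lemma 2.5.** *A group $G\le\Gamma L(V)$ is antiflag transitive if and only if $G_L^L$ is 2-transitive for every line $L$. In that case $G\cap GL(V)$ is also antiflag transitive, provided $q\ne4$.*

*Proof.* Either condition makes $G$ transitive. Let $G_x$ have $s$ orbits on the lines through $x$. Passing to $V/x$, we see that it has $s$ orbits on the hyperplanes through $x$. So $G$ is antiflag transitive exactly when $G_x$ has $s+1$ orbits on hyperplanes, and hence on points. This says that $G_{xL}$ is transitive on $L-x$ for every line $L$ on $x$. The last assertion now follows from (2.1). ∎

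In particular, 2-transitive groups are antiflag transitive.

## 3. The orbits of a point stabilizer

In this section $n\ge3$, and $G$ is primitive and antiflag transitive.

**Lemma 3.1.** *There are subspaces $x=W_0(x)\subset W_1(x)\subset\dots\subset W_d(x)=V$, with $W_i(x^g)=W_i(x)^g$ for $g\in G$, such that:*

(a) *$G_x$ is transitive on each set $W_i(x)-W_{i-1}(x)$;*

(b) *if $y\in W_1(x)-x$ and $1\le i<d$, then $W_i(x)\cap W_i(y)$ is a hyperplane of $W_i(y)$ containing $W_{i-1}(y)$, and $G_{xy}$ is transitive on $W_i(y)-W_i(x)$.*

*Proof.* Suppose that a group acts on a space and has a subgroup transitive on the complement of a hyperplane. Then the group is transitive on the complement of the *core* of that hyperplane, that is, of the intersection of its images.

Let $P\in\mathrm{Syl}_p(G)$ fix a point $x$, a line $L$ and a hyperplane $H$, with $x\in L\subseteq H$. Choose $y\in L-x$. We build the chain downwards, transporting each term to all points by means of $G$. The first proper term is the core of $H$ under $G_x$.

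Let $W(x)$ be the last term constructed, of dimension $k$ with $2\le k<n$. The $G_x$-orbits outside $W(x)$ are differences of subspaces containing $W(x)$. So their lengths, and those of the $P$-orbits outside $W(x)$, are divisible by $q^k$. Hence $L\subseteq W(x)$. Since $|P:P_y|\le q$, the $P_y$-orbits outside $W(x)$ have length divisible by $q^{k-1}$.

By primitivity, $W(y)\ne W(x)$. The $P_y$-invariant set $W(y)-W(x)$ has size $q^j+\dots+q^{k-1}$, where $j=\dim W(x)\cap W(y)$. Therefore $j=k-1$, and $P_y$ is transitive on this set. Take as the next term at $y$ the core of $W(x)\cap W(y)$ under $G_y$. It contains $y$.

Stop when the dimension reaches 1. Then (a) holds, and (b) holds for our point $y\in W_1(x)$. By (a), it holds for all points of $W_1(x)-x$. ∎

The orbits in (a) have different sizes, so each relation $y\in W_i(x)$ is symmetric. Call $x$ and $y$ *adjacent* if $y\in W_1(x)-x$.

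**Proposition 3.2.** *One of the following holds:*

(i) *$d=1$, so that $G$ is 2-transitive;*

(ii) *$d=2$, and $G$ preserves a symplectic polarity with $x^\perp=W_1(x)$;*

(iii) *$d=3$, $n=6$, $G$ preserves a symplectic polarity with $x^\perp=W_2(x)$, and $x\mapsto W_1(x)$ is hexagonal.*

*Proof.* Assume that $d\ge2$, and put $a_i=\dim W_i(x)$ and $m=a_1$. Let $x$ and $y$ be adjacent. For $1\le i<d$, the hyperplane $W_i(x)\cap W_i(y)$ of $W_i(y)$ contains the distinct subspaces $W_{i-1}(x)$ and $W_{i-1}(y)$. Hence
$$a_i\ge a_{i-1}+2\qquad(1\le i<d).\tag{$*$}$$
Also, $W_i(y)-W_i(x)$ is a nonempty subset of $W_{i+1}(x)-W_i(x)$. By (3.1a) and induction, every point of $W_i(x)$ is therefore at most $i$ steps from $x$.

If $W_{d-1}(x)$ is a hyperplane, then $x\mapsto W_{d-1}(x)$ is a symplectic polarity. Indeed, this map is injective, the relation $y\in W_{d-1}(x)$ is symmetric, and $x\in W_{d-1}(x)$.

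Let $c=\dim W_1(x)\cap W_1(z)$ for $z\in W_2(x)-W_1(x)$. Counting the pairs $(y,z)$ with $y$ adjacent to both $x$ and such a point $z$ gives
$$q[m-1]\cdot q^{m-1}=q^m[a_2-m]\cdot[c].$$
Thus $[m-1]=[a_2-m][c]$. If both $a_2-m$ and $c$ were at least 2, we would get $1+q\equiv1+2q\pmod{q^2}$. So one of them is 1. If $a_2-m=1$, then $d=2$ by $(*)$, and (ii) holds.

Now let $c=1$. Choose $y$ adjacent to $x$, and $z\in W_1(x)-W_1(y)$. Then $z\in W_2(y)-W_1(y)$, and $W_1(y)\cap W_1(z)$ contains the intersection of two hyperplanes of $W_1(x)$. Hence $m-2\le1$. So $m=3$, and $a_2=5$.

Consider the lines joining adjacent points. Any two points of such a line are adjacent, so each point is on $q+1$ of these lines, and there are $[n]$ of them. In their incidence graph with the points, the non-backtracking walks from $x$ of even length at most $2d$ reach every point. The number of these walks is
$$1+(q+1)(q+q^3+\dots+q^{2d-1})=[2d+1].$$
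So $n\le2d+1$, while $n\ge2d$ by $(*)$. If $n=2d$, then $W_{d-1}(x)$ is a hyperplane and meets every line. In that case the walks of odd length at most $2d-1$ reach all of our lines, and their number is
$$(q+1)(1+q^2+\dots+q^{2d-2})=[2d].$$

In both cases, the $[n]$ non-backtracking walks from $x$ of lengths $n-1,n-3,\dots$ have distinct ends. A cycle through $x$ of length $2k<2n$ would give two of them with the same end, of lengths $k,k$ or $k-1,k+1$. So there is no such cycle. Since $n\ge5$, (2.2) yields $n=6$. Then $d=3$, and $W_2(x)$ is a hyperplane. Finally, $W_1(x)\subseteq W_2(y)=y^\perp$ for all $y\in W_1(x)$, so $W_1(x)$ is t.i. This proves (iii). ∎

## 4. Transitive affine groups

*From now on $n\ge3$ is fixed, and Theorems I–III are assumed in all dimensions from 3 to $n-1$, over all finite fields.* For $n=3$ this assumes nothing.

**Lemma 4.1.** *Let $U$ have dimension $m$ over $GF(q)$, where $2\le m<n$, and let $A$ be the affine space on $U$. Let $M\le A\Gamma L(U)$ be transitive on $A$, with antiflag transitive image $K$ in $\Gamma L(U)$. Then $M$ contains all translations, unless $(m,q)=(3,2)$ and $M\cong GL(3,2)$.*

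*Proof.* The translations in $M$ form a $K$-invariant additive subgroup $T$ of $U$. It meets all 1-spaces in the same number $p^j$ of vectors, so
$$|T|=1+(p^j-1)[m]\equiv p^j\pmod q.$$
If $T\ne0$, then $|T|$ is a power of $p$ greater than $q$. Hence $p^j=q$ and $T=U$.

So assume that $T=0$, and identify $M$ with $K$. A Sylow $p$-subgroup $P$ of $K$ is transitive on $A$. Put $Q=q$ if $K$ is primitive, and $Q=q^2$ otherwise. By induction we may regard $U$ as a space over $GF(Q)$, of dimension $k$ say, on which $K$ is primitive and antiflag transitive.

Since $|P|\ge Q^k$, while $|\Gamma L(2,Q)|_p<Q^2$, we have $k\ge3$. Likewise $K$ is not $A_6$ or $A_7$, whose orders are not divisible by 16. Thus $K$ has a normal subgroup $S=SL(k,Q)$, $Sp(k,Q)$ or $G_2(Q)$, as in Theorems I and II.

We choose a root subgroup $R$ of $S$ and a subspace $L$ of $U$ as follows.

- In the first two cases, $P$ fixes a point $L$ and a hyperplane $H$ on it; take $H=L^\perp$ in the symplectic case. Let $R$ consist of the transvections with centre $L$ and axis $H$.
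- In the third case, $P$ fixes a line $L$ of the hexagon, as the number of such lines is odd. Let $R$ be as in (A.2).

In each case $|R|=Q$, the group $P$ normalizes $R$, and $[U,z]=L$ for $1\ne z\in R$.

Now $R$ acts trivially on $U/L$, so it acts on $A/L$ by translations. This defines a homomorphism $\theta:R\to U/L$ commuting with the action of $N_S(R)$. For $1\ne z\in R$, the vectors $a^z-a$ with $a\in A$ fill out the coset $\theta(z)$ of $L$. So $z$ has a fixed point in $A$ if $\theta(z)=0$. But some $z\ne1$ in $R$ centralizes the transitive group $P$, and therefore has no fixed point. Consequently $\theta(R)\ne0$, and

> *$N_S(R)$ has an orbit of length less than $Q$ on the nonzero vectors of $U/L$.*

For $G_2(Q)$ this contradicts (A.2). In the other cases, vectors outside $H/L$ lie in orbits of length at least $Q^{k-2}$. If $k\ge4$, the $Q^{k-2}-1$ nonzero vectors of $H/L$ form a single orbit. Hence $S=SL(3,Q)$ and $\theta(R)\subseteq H/L$.

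In a basis adapted to $L\subset H$, the matrix $\mathrm{diag}(\lambda,\lambda^{-2},\lambda)$ centralizes $R$ and acts on $H/L$ as $\lambda^{-2}$. So $\lambda^2=1$ for all $\lambda\ne0$, and $Q\le3$.

If $Q=3$, then $|K|_3=27=|A|$, so the stabilizers of points of $A$ have order prime to 3. However, a subgroup of order 13 fixes exactly one point of $A$, and its normalizer in $S$ has order 39. Thus $Q=2$, which is the stated exception. ∎

**Corollary 4.2.** *Let $X\le\Gamma L(Y)$ fix a hyperplane $H$ of $Y$, where $2\le\dim H<n$. Suppose that $X$ is transitive on $Y-H$ and antiflag transitive on $H$. Then $X$ contains every transvection with axis $H$, unless $\dim H=3$, $q=2$ and $X\cong GL(3,2)$.*

*Proof.* Apply (4.1) to the affine space $Y-H$, whose translations are induced by these transvections, and take $p$-parts. ∎

## 5. The primitive groups

**Proposition 5.1.** *Theorem I holds in dimension $n$.*

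*Proof.* The group $G_x$ has two orbits on points, and hence on hyperplanes. It follows that $G_H$ has two orbits on points for each hyperplane $H$, and so $G$ is 2-transitive on hyperplanes.

Let $P\in\mathrm{Syl}_p(G)$ fix $H$ and a hyperplane $\Sigma$ of $H$. The other hyperplanes $H'\supset\Sigma$ partition the $P$-orbit $V-H$. So $P_{H'}$ is transitive on $H'-\Sigma$. As $G$ is transitive on the pairs $(H',\Sigma)$, the stabilizer of any hyperplane is antiflag transitive on that hyperplane.

Now apply (4.2) to $G_H$. Either $G$ contains all transvections, and hence $SL(V)$, or $(n,q)=(4,2)$ and $|G|=15\cdot168$. In the second case $G$ has index 8 in $GL(4,2)\cong A_8$, so $G\cong A_7$. ∎

**Proposition 5.2.** *In case (3.2ii), either $G\trianglerighteq Sp(n,q)$, or $G\cong A_6$ and $(n,q)=(4,2)$.*

*Proof.* Let $x=\langle a\rangle$. For $u\in x^\perp$ and $c\in GF(q)$, define an isometry
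$$t(u,c):v\mapsto v+(v,a)u+(v,u)a+c(v,a)a.$$
Then
$$t(u,c)\,t(u',c')=t\big(u+u',\,c+c'+(u,u')\big).$$
The maps $t(0,c)$ are the transvections with centre $x$. If $G$ contains all of them, then $G\ge Sp(V)$ by transitivity.

The group $G_x$ is transitive on $x^\perp-x$. For $y$ in this set, $G_{xy}$ is transitive on $x^\perp-y^\perp$, by (3.1b). So $G_x$ is antiflag transitive on $x^\perp/x$. It is also transitive on $V-x^\perp$, and $n-2$ is even. By (4.2), it induces on $V/x$ every transvection with axis $x^\perp/x$. Lift these to $p$-elements of $G_x$, which are isometries fixing $a$. We find that *for each $u\in x^\perp$, some $t(u,c)$ lies in $G$.*

If $p$ is odd, the commutators $t(0,2(u,u'))$ of these elements finish the proof.

Let $p=2$, and take a vector $u\in x^\perp$ outside $x$. The elements just found induce on the line $\langle a,u\rangle$ all transvections with centre $x$. The same holds for the centre $\langle u\rangle$. So for each $\lambda\ne0$, some isometry in $G$ sends $a$ to $\lambda a$ and $u$ to $\lambda^{-1}u$. It conjugates
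$$t(0,c)\ \text{ to }\ t(0,\lambda^2c),\qquad t(u,c)\ \text{ to }\ t(u,\lambda^2c).$$
Thus, if $G$ contains one nontrivial $t(0,c)$, it contains them all.

Otherwise, for each $u$ there is a unique $\varphi(u)$ with $t(u,\varphi(u))\in G$. Since $p=2$, this depends only on $u+x$. We have
$$\varphi(u+u')=\varphi(u)+\varphi(u')+(u,u'),\qquad \varphi(u)=\lambda^2\varphi(u)\quad(\lambda\ne0).$$
The first equation shows that $\varphi\ne0$, so the second gives $q=2$.

Now $G_x$ preserves $\varphi$, which therefore has a constant value $\varepsilon$ on the nonzero vectors of $x^\perp/x$. Hence $(u,u')=\varepsilon=1$ for any two distinct such vectors, and so $n=4$. The group $G_x$ acts on $x^\perp/x$ with kernel of order 4 and image of order 6. Thus $|G|=360$, and $G$ is the subgroup $A_6$ of $Sp(4,2)\cong S_6$. ∎

Case (3.2iii) is settled by (A.1). This proves Theorem II in dimension $n$.

## 6. The imprimitive groups; end of the induction

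Let $G$ be antiflag transitive and imprimitive. *We may assume that $G\le GL(V)$ or $q=4$.* For if $q\ne4$, then Theorem III for $G\cap GL(V)$, which is antiflag transitive by (2.5), gives $q=2$; and then $G$ is linear.

Let $\Delta$ be a nontrivial block. Two antiflags of $\langle\Delta\rangle$ whose points lie in $\Delta$ extend to antiflags of $V$. An element of $G$ taking one extension to the other fixes $\Delta$. Every hyperplane of $\langle\Delta\rangle$ misses a point of $\Delta$, so $G_\Delta$ is transitive on the hyperplanes of $\langle\Delta\rangle$, and hence on its points. Thus $\Delta$ is a subspace, and $K=G_\Delta^\Delta$ is antiflag transitive.

Put $\delta=\dim\Delta$, and let $\mathcal S$ be the spread $\Delta^G$. Choose $\Delta$ minimal, so that $K$ is primitive.

**Lemma 6.1** (Orchel). *The union $\Sigma(H)$ of the members of $\mathcal S$ inside a hyperplane $H$ is a subspace of dimension $n-\delta$. The group $G_H$ is transitive on the remaining $q^{n-\delta}$ members.*

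*Proof.* A Sylow $p$-subgroup $P$ of $G_H$ is transitive on $V-H$, and hence on the $q^{n-1}/q^{\delta-1}$ members not in $H$. It fixes an $(n-\delta)$-space $\Sigma\subset H$. As $[n-\delta]<q^{n-\delta}$, this space misses one of those members, and so misses them all. They leave exactly $[n-1]-q^{n-\delta}[\delta-1]=[n-\delta]$ points of $H$ uncovered. Hence $\Sigma=\Sigma(H)$. ∎

**Lemma 6.2.** *The spread $\mathcal S$ is desarguesian.*

*Proof.* Let $W$ be a sum of two members. For each hyperplane $H\supseteq W$ we have $W\subseteq\Sigma(H)$. So a member meeting $W$ lies in every such $H$, and hence in $W$. By (2.3a), we may assume that $n=2\delta$.

By (6.1), each hyperplane now contains exactly one member, and $G$ is 2-transitive on $\mathcal S$. Fix $\Delta'\in\mathcal S-\{\Delta\}$, and put $K_1=G_{\Delta\Delta'}^\Delta$. An antiflag $(x,H_0)$ of $\Delta$ gives an antiflag $(x,H_0+\Delta')$ of $V$, from which $\Delta$ and $\Delta'$ can be recovered. So $K_1$ is antiflag transitive.

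Let $C$ be the group of elements of $G$ fixing every vector of $\Delta$. It has $t=|K:K_1|$ orbits on $\mathcal S-\{\Delta\}$, each of length $q^\delta/t$. A Sylow $p$-subgroup $E$ of $C$ has the same orbits. The elements of $C$ are perspectivities with axis $\Delta$ of the translation plane defined by $\mathcal S$, and a homology has order dividing $q^\delta-1$. So $E$ consists of the elations in $C$, which act trivially on $V/\Delta$.

*We claim that $t\le2$, unless $K=GL(4,2)$ and $K_1\cong A_7$.* Note that $t$ is a power of $p$.

If $\delta=2$, then $q$ divides $|K_1|$. Also $|K|_p=q$ if $K$ is linear, and $|K|_p\le2q$ if $q=4$. So the claim holds.

If $\delta\ge3$, apply (3.2) to $K$. The group $(K_1)_x$ has index $t$ in $K_x$. It is therefore transitive on the lines through $x$ in $W_1(x)$, whose number is prime to $p$. By (2.5), it is transitive on $W_1(x)-x$. There are three cases.

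- In case (i), $K_1$ is 2-transitive.
- In case (ii), $K_1$ has rank 3 with the same orbitals as $K$, and so is primitive.
- In case (iii), (A.1) applies to $K_1$.

By induction, either $K$ and $K_1$ share a normal subgroup $S=SL(\delta,q)$, $Sp(\delta,q)$ or $G_2(q)$, or $(\delta,q)=(4,2)$. In the first situation, $(K\cap GL(\Delta))/S$ has order dividing $q-1$, so $t\le2$. In the second, both groups lie in $\{GL(4,2),A_7\}$ or both lie in $\{Sp(4,2),A_6\}$. This proves the claim.

Suppose that $t\le2$. The linear maps trivial on $\Delta$ and $V/\Delta$ form an elementary abelian $p$-group acting regularly on the complements to $\Delta$. In this group, $\mathcal S-\{\Delta\}$ corresponds to one coset of $E$, or to two cosets with $p=2$. Either way it corresponds to a coset of a subgroup, and (2.3b) applies.

In the remaining case $t=8$ and $|E|=2$. Then $G_{\Delta\Delta'}$ centralizes $E$, and so fixes $k\ge3$ of the 17 members of $\mathcal S$. The fixed sets of its conjugates form a Steiner system $S(2,k,17)$. Hence $k-1$ divides 16 and $k(k-1)$ divides $17\cdot16$, forcing $k=17$. But then $G_{\Delta\Delta'}$ lies in the kernel of $\mathcal S$ and is cyclic, whereas $K_1\cong A_7$. ∎

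*Proof of Theorem III.* By (6.2), $G\le\Gamma L(n/\delta,q^\delta)$ and $K\le\Gamma L(1,q^\delta)$. Since $K$ is antiflag transitive on $\Delta$,
$$q^{\delta-1}\ \text{ divides }\ \delta e.$$
Hence $\delta=2$, and $q$ is 2 or 4. This argument applies to any $G$-invariant desarguesian spread with $\delta>1$.

The hyperplanes of $V$ over $GF(q^2)$ are the spaces $\Sigma(H)$. By (6.1), $G$ is antiflag transitive over $GF(q^2)$. If it were imprimitive there, induction would give $q^2=4$ and an invariant desarguesian spread with $\delta=4$, which we have just excluded. So it is primitive.

For $n>4$, Theorems I and II in dimension $n/2$ give the required normal subgroup. For $n=4$, use (2.1). Its exception would have $q=2$ and $|G|\le60$, whereas $PG(3,2)$ has 120 antiflags. ∎

This completes the induction, and with it the proofs of Theorems I–III.

## 7. Concluding remarks

1. Each exceptional example has a visible source. The group $A_7$ comes from the transitive affine action of $GL(3,2)$. The group $A_6$ comes from the quadratic form on $GF(2)^2$ that is 1 on all nonzero vectors. The values $q=2,4$ in Theorem III are the solutions of $q\mid2e$.

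2. Antiflag transitivity in a symplectic polar space is the same as antiflag transitivity in the underlying projective space. So the symplectic case of [10, Theorem IV] is contained in Theorems II and III. Its other cases, and Theorem V, need further arguments.

## Appendix. Groups of rank 4

**Proposition A.1.** *Let $G\le\Gamma Sp(6,q)$ be antiflag transitive and preserve a hexagonal map $x\mapsto W(x)$. Then $q$ is even, the map is isometric to the one in (2.4), its stabilizer in $Sp(6,q)$ is $G_2(q)$, and $G\trianglerighteq G_2(q)$.*

We use Theorems I–III only in dimension 3, where they say that an antiflag transitive group contains $SL(3,q)$.

*Proof.* **(1) A subgroup $SL(3,q)$.** Let $\mathcal E$ be the set of t.i. planes not of the form $W(x)$. Then
$$|\mathcal E|=(q+1)(q^2+1)(q^3+1)-[6]=q^3(q^3+1).$$
If a line joins two adjacent points, the $q+1$ planes $W(u)$ with $u$ on that line are all the t.i. planes containing it. So a plane $E\in\mathcal E$ contains no adjacent points.

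Each line $B$ of $E$ therefore lies in $W(b)$ for a unique point $b=b(B)$, and $b\notin E$. For distinct lines $B,B'$, the points $b(B)$ and $b(B')$ are distinct. They are perpendicular, since both lie in $W(B\cap B')$. These $[3]$ points thus form a t.i. plane $F$, with $V=E\oplus F$ and $G_E\le G_F$. Moreover,
$$W(u)=u+(u^\perp\cap F)\quad(u\in E),\qquad W(b)=b+(b^\perp\cap E)\quad(b\in F).$$

If $(a,B)$ is an antiflag of $E$, then $a$ and $b=b(B)$ are not perpendicular. They determine $B=W(b)\cap a^\perp$ and $E=a+B$. Since $G$ is transitive on non-perpendicular pairs, it is transitive on the triples $(E,a,B)$. Hence $G$ is transitive on $\mathcal E$, and $G_E^E$ is antiflag transitive and so contains $SL(E)$.

The isometries fixing $E$ and $F$ form a group $GL(E)$, acting dually on $F$. Lifting transvections of $E$ to $p$-elements of $G_E$, we see that $G$ contains its subgroup $S=SL(E)$.

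**(2) One plane $W(v)$.** Take dual bases $e_i$ of $E$ and $f_i$ of $F$. Define a quadratic form by $\kappa(e+f)=(e,f)$ for $e\in E$, $f\in F$. It vanishes on $W(u)$ for every $u\in E\cup F$.

Put $v=\langle e_1+f_1\rangle$, $E_0=\langle e_2,e_3\rangle$ and $F_0=\langle f_2,f_3\rangle$. Then $v^\perp=v\oplus E_0\oplus F_0$. So $W(v)=v\oplus Y$, where $Y=W(v)\cap(E_0\oplus F_0)$ is a t.i. line invariant under $SL(E_0)\le S$.

Since $\kappa$ does not vanish on $v$, no point of $E\cup F$ is adjacent to $v$. Hence $Y$ is the graph of an $SL(E_0)$-isomorphism $E_0\to F_0$. By Schur's lemma,
$$Y=\langle e_2+cf_3,\ e_3-cf_2\rangle\quad\text{for some }c\ne0.$$
These two vectors have product $-2c$, so $q$ is even. After rescaling $e_2$ and $f_2$, we have $c=1$.

**(3) Uniqueness.** The group $S$ is transitive on the points with $\kappa\ne0$, as every scalar is a square. So $W(w)$ is now determined for all such points $w$, as well as for the points of $E\cup F$.

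Any other point $w$ lies on a line joining adjacent points $u\in E$ and $b\in F$. This line lies in exactly two totally singular planes of $\kappa$, namely $W(u)$ and $W(b)$. So $W(w)$ is not totally singular. It is therefore spanned by this line and the points $w'$ with $\kappa(w')\ne0$ and $w\in W(w')$.

Thus the whole map is determined by our symplectic basis. The same reasoning applies to the map in (2.4), so the two maps are isometric.

**(4) The group.** Let $J$ be the stabilizer of the map in $Sp(V)$, so that $G_2(q)\le J$ and $G$ normalizes $J$. We have $S\le J_E\le GL(E)$. An element $\mathrm{diag}(1,\alpha,1)$ of $J_E$ fixes $v$, and hence $Y$, so $\alpha=1$. Therefore $J_E=S$, and
$$|J|\le|\mathcal E|\,|S|=q^6(q^6-1)(q^2-1).$$
Thus $J=G_2(q)$.

By (1), $G$ contains $J_E$ for every $E\in\mathcal E$. These subgroups generate a nontrivial normal subgroup of $J$, which is $J$ if $q>2$. If $q=2$, then $G\le J$ and $|G|=|\mathcal E|\,|S|=|J|$. ∎

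**Lemma A.2.** *Let $q$ be even, $J=G_2(q)$, and $L$ a line of the hexagon. Let $R$ be the group of elements of $J$ acting trivially on $L^\perp$. Then $|R|=q$, and $[V,z]=L$ for $1\ne z\in R$. The group $J_L$ normalizes $R$, and its orbits on the nonzero vectors of $V/L$ have length greater than $q$.*

*Proof.* Since $J$ is transitive on the lines of the hexagon, we may take $L=\langle e_1,f_2\rangle$ in the notation above. Then $L^\perp=\langle e_1,e_3,f_2,f_3\rangle$.

An element $z\in R$ is trivial on $V/L$, and fixes the planes $W(\langle f_3\rangle)=\langle f_3,e_1,e_2\rangle$ and $W(\langle e_3\rangle)=\langle e_3,f_1,f_2\rangle$. So it has the form
$$e_2\mapsto e_2+\alpha e_1,\qquad f_1\mapsto f_1+\alpha f_2,$$
with the other basis vectors fixed. All $q$ such maps lie in $S$. This proves the first assertions.

By (2.5), $J_L$ is transitive on the points $u$ of $L$. It is therefore transitive on the $q+1$ points $W(u)/L$ of $L^\perp/L$. It is also transitive on the $q+1$ points of $V/L^\perp$, which is dual to $L$. The statement about orbits follows. ∎
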